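\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\nang}{\mathscr{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\toda}[1]{\langle #1\rangle}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\smod}{\underline{\operatorname{mod}}\,}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
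\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Pre-$n$-angulated categories that admit no $n$-angulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Toda brackets to show that the higher octahedral axiom is independent of the other axioms for $n$-angulated categories, for every $n\geq 3$. This was known for $n$ divisible by $3$. Our examples are categories of projective modules over higher preprojective algebras, over an arbitrary field. We then show that the failure of the axiom cannot always be repaired by choosing other $n$-angles: for every $n\geq 3$ we construct an idempotent complete pre-$n$-angulated category whose underlying additive category has no $n$-angulation, whatever the suspension. In particular, there is an additive category which can be pretriangulated but cannot be triangulated.
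\end{abstract}

\maketitle

\section{Introduction}

The axioms of Puppe and of Verdier for triangulated categories differ by the octahedral axiom. The same distinction appears in the theory of $n$-angulated categories due to Geiss, Keller and Oppermann \cite{GKO}. Three axioms define a pre-$n$-angulated category, and the fourth is a mapping cone axiom, which Bergh and Thaule \cite{BT} showed to be equivalent to a higher octahedral axiom. Whether the fourth axiom follows from the other three was long open even for $n=3$. That case was settled in the negative in 2026 by Chen, Ivanov, Liu, Lu, Sosnilo and Zhang \cite{CILLSZ}; see also He and Le \cite{HL}. A counterexample for $n=9$ was given by He, He and Zhou \cite{HHZ}, and D\'iaz Cabrera and Muro \cite{DM} obtained counterexamples for all multiples of $3$ by iterating those for $n=3$. This leaves the other values of $n$, starting with $n=4$. Moreover, as far as we know, every earlier counterexample lives on a category that is also $n$-angulated, with a different class of $n$-angles. One may therefore ask, already for $n=3$, whether the fourth axiom imposes any condition on the underlying additive category.

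Toda brackets are well suited to these questions, because they do not need the fourth axiom. Frankland, Martensen and Thaule \cite{FMT} defined a bracket $\toda{f_n,\dots,f_1}$ in any pre-$n$-angulated category and proved that it is a coset of an explicit subgroup. Extending a theorem of Heller \cite{H}, they also proved that a Yoneda exact sequence
\[
X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\xrightarrow{f_{n-1}}X_n\xrightarrow{f_n}\Sigma X_1
\]
is an $n$-angle exactly when its bracket contains the identity. So two structures on one category can be compared by evaluating the bracket of the first on the $n$-angles of the second. The last object in a bracket is arbitrary, so this makes sense even when the two suspensions differ.

\subsection*{Organization and main results}
We answer both questions, for every $n\geq3$ and over every field.

In Section~\ref{sec:prelim}, we recall the axioms and state the results that we use. In Section~\ref{sec:stable}, we interpret Toda brackets of projective modules over a self-injective algebra as isomorphisms in the stable category. In Section~\ref{sec:twist}, we twist the bracket and give a criterion for the resulting pre-$n$-angulation to violate the mapping cone axiom. Section~\ref{sec:example} contains our first main result: for every $n\geq 3$, the projective modules over a higher preprojective algebra of type $A$ carry a pre-$n$-angulation which is not an $n$-angulation (Theorem~\ref{thm:finite}). The strategy of twisting a known structure by means of almost vanishing endomorphisms is taken from \cite{CILLSZ}.

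In Section~\ref{sec:generic}, we build a pre-$n$-angulated category $\F$ by generators and relations. Finally, in Section~\ref{sec:rigid}, we prove our second main result: the additive category $\F$ has no $n$-angulation with respect to any suspension (Theorem~\ref{thm:main}). To our knowledge this is new also for triangulated categories (Corollary~\ref{cor:tri}).

\section{Preliminaries}\label{sec:prelim}

We fix a field $k$ and an integer $n\geq3$. Algebras and modules are finite-dimensional, except for one polynomial ring in Section~\ref{sec:example}.

\subsection*{Pre-$n$-angulated categories}
Let $\C$ be an additive category with an automorphism $\Sigma$. An \textbf{$n$-$\Sigma$-sequence} $X$ is a diagram as displayed in the introduction. Its left rotation $X[1]$ has morphisms $f_2,\dots,f_n,(-1)^n\Sigma f_1$. The \textbf{trivial} sequence $TQ$ is $Q\xrightarrow{1}Q\to0\to\cdots\to0\to\Sigma Q$. A morphism $\varphi\colon X\to Y$ is a commutative diagram with components $\varphi_1,\dots,\varphi_n$ and $\varphi_{n+1}=\Sigma\varphi_1$. We write $g_i$ for the morphisms of $Y$ and put $f_{n+1}=\Sigma f_1$. The \textbf{mapping cone} $C(\varphi)$ is the $n$-$\Sigma$-sequence whose $i$th morphism is
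\[
\smat{-f_{i+1}&0\\ \varphi_{i+1}&g_i}\colon X_{i+1}\oplus Y_i\longrightarrow X_{i+2}\oplus Y_{i+1}.
\]

\begin{definition}[\cite{GKO}]
A class $\nang$ of $n$-$\Sigma$-sequences, called \textbf{$n$-angles}, is a \textbf{pre-$n$-angulation} if it satisfies (N1)--(N3) below, and an \textbf{$n$-angulation} if it also satisfies (N4).
\begin{enumerate}[label=(N\arabic*)]
\item $\nang$ is closed under isomorphisms, direct sums and direct summands, and contains the trivial sequences. Every morphism is the first morphism of an $n$-angle.
\item $X\in\nang$ if and only if $X[1]\in\nang$.
\item For $X,Y\in\nang$, every commutative square $(\varphi_1,\varphi_2)\colon f_1\to g_1$ extends to a morphism $\varphi\colon X\to Y$.
\item In (N3), one can choose $\varphi$ so that $C(\varphi)\in\nang$.
\end{enumerate}
\end{definition}

A sequence is \textbf{Yoneda exact} if every functor $\C(Q,-)$ sends $(f_1,\dots,f_n,\Sigma f_1)$ to an exact sequence. In a pre-$n$-angulated category all $n$-angles are Yoneda exact \cite[Proposition~2.5]{GKO}. For $n=3$, axiom (N4) is equivalent to the octahedral axiom \cite{N,BT}.

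\subsection*{Toda brackets}
Let $\nang$ be a pre-$n$-angulation. By a \textbf{chain} we mean a diagram
\[
X=\bigl(X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\xrightarrow{f_n}X_{n+1}\bigr)
\]
with $f_{i+1}f_i=0$. A \textbf{ladder} $\varphi\colon X\to Y$ between chains is a commutative diagram with components $\varphi_1,\dots,\varphi_{n+1}$. Even for $n$-$\Sigma$-sequences, a ladder need not satisfy $\varphi_{n+1}=\Sigma\varphi_1$.

\begin{definition}[{\cite[Definition~3.1]{FMT}}]
The \textbf{Toda bracket} $\toda{X}=\toda{f_n,\dots,f_1}$ of a chain $X$ is the set of morphisms $\psi\colon\Sigma X_1\to X_{n+1}$ for which there are an $n$-angle $X'$ with first morphism $f_1$ and a ladder $(1,1,\alpha_3,\dots,\alpha_n,\psi)\colon X'\to X$.
\end{definition}

\begin{theorem}[{\cite[Propositions~4.8 and~7.2]{FMT}}]\label{thm:FMT}
The bracket of a chain $X$ is a coset of the subgroup
$f_n\circ\C(\Sigma X_1,X_n)+\C(\Sigma X_2,X_{n+1})\circ\Sigma f_1$, and in particular is non-empty. An $n$-$\Sigma$-sequence $X$ is an $n$-angle if and only if it is Yoneda exact and $1_{\Sigma X_1}\in\toda{X}$.
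\end{theorem}

\subsection*{Twisted periodic algebras}
We obtain $n$-angulations from the following result. Its two parts extend theorems of Green, Snashall and Solberg \cite{GSS} and of Amiot \cite{A}, respectively.

\begin{theorem}[{\cite[Corollary~2.2]{Han}, \cite[Theorem~5.5]{Lin}}]\label{thm:Lin}
Let $\Lambda$ be a connected non-semisimple $k$-algebra such that $\Lambda/\rad\Lambda$ is separable and $\Omega^n(\Lambda/\rad\Lambda)\cong\Lambda/\rad\Lambda$. Then the $n$th syzygy of the bimodule $\Lambda$ is a twist of $\Lambda$ by an algebra automorphism. Consequently, $\proj\Lambda$ has an $n$-angulation whose suspension is given by twisting modules by an algebra automorphism.
\end{theorem}

\section{Toda brackets as stable isomorphisms}\label{sec:stable}

In this section and the next, $\Lambda$ is a self-injective algebra, $\C=\proj\Lambda$, and $\Sigma$ is the twist by an algebra automorphism. Thus $\Sigma$ is an exact automorphism of $\fmod\Lambda$. We fix a pre-$n$-angulation $\nang$ of $(\C,\Sigma)$. We write $f\approx g$ if $f-g$ factors through a projective module, that is, if $f=g$ in the stable category $\smod\Lambda$.

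A chain $X$ in $\C$ is \textbf{exact} if it is an exact sequence of modules at $X_2,\dots,X_n$. We put
\[
K(X)=\ker f_1\qquad\text{and}\qquad M(X)=\im f_n.
\]
A ladder $\varphi$ induces maps $K(\varphi)$ and $M(\varphi)$, the restrictions of $\varphi_1$ and $\varphi_{n+1}$. An $n$-$\Sigma$-sequence is Yoneda exact if and only if it is an exact chain with $M(X)=\Sigma K(X)$.

\begin{lemma}\label{lem:comparison}
Let $X$ and $Y$ be exact chains. Every map $K(X)\to K(Y)$ extends to a commutative square $f_1\to g_1$, and every such square extends to a ladder. For a ladder $\varphi$, the map $M(\varphi)$ is stably zero, or stably invertible, if and only if $K(\varphi)$ is.
\end{lemma}

\begin{proof}
The sequence $0\to K(X)\to X_1\to\cdots\to X_n\to M(X)\to0$ is exact, and likewise for $Y$. All $X_i$ and $Y_i$ are injective. So the extensions exist, and $M(\varphi)$ represents $\Omega^{-n}K(\varphi)$.
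\end{proof}

Let $X$ be an exact chain, and let $\psi\in\toda X$ be given by a ladder $\alpha\colon X'\to X$. As $M(X')=\Sigma K(X)$, the morphism $\psi$ restricts to a map
\[
\tau_X=M(\alpha)\colon\Sigma K(X)\longrightarrow M(X).
\]

\begin{proposition}\label{prop:tau}
Let $X$ and $Y$ be exact chains.
\begin{enumerate}
\item The stable class of $\tau_X$ is invertible and does not depend on $\psi$.
\item For every ladder $\varphi\colon X\to Y$ we have $M(\varphi)\,\tau_X\approx\tau_Y\,\Sigma K(\varphi)$.
\item A Yoneda exact $n$-$\Sigma$-sequence $X$ lies in $\nang$ if and only if $\tau_X\approx1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha\colon X'\to X$ and $\beta\colon Y'\to Y$ define $\tau_X$ and $\tau_Y$. By (N3), the square $(\varphi_1,\varphi_2)$ extends to a morphism $\varphi'\colon X'\to Y'$. Since $K(\varphi\alpha)=K(\beta\varphi')$, Lemma~\ref{lem:comparison} gives $M(\varphi\alpha)\approx M(\beta\varphi')$. This is \textbf{(2)}. The case $\varphi=1$ gives the independence in \textbf{(1)}, and $\tau_X$ is stably invertible because $K(\alpha)=1$.

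\textbf{(3)} If $X\in\nang$, we may take $\psi=1$. Conversely, suppose $\tau_X\approx1$. Then $1-\tau_X$ factors through the epimorphism $X_n\to M(X)$. As $X_n$ is injective, there is $h\colon\Sigma X_1\to X_n$ such that $1-\psi-f_nh$ vanishes on $M(X)=\ker\Sigma f_1$. As $\Sigma X_1$ is injective, $1-\psi-f_nh=h'\Sigma f_1$ for some $h'$. By Theorem~\ref{thm:FMT}, we get $1\in\toda X$ and hence $X\in\nang$.
\end{proof}

\section{Twisting the Toda bracket}\label{sec:twist}

A \textbf{central unit} is a natural automorphism $u$ of the identity functor of $\smod\Lambda$ with $\Omega(u_M)=u_{\Omega M}$ for all $M$. Given such a $u$, let $\nang_u$ be the class of Yoneda exact $n$-$\Sigma$-sequences $X$ with
\[
\tau_X\approx u_{M(X)},
\]
where $\tau$ is formed with respect to $\nang$. The next statement is part of the parametrization of pre-$n$-angulations in \cite[Section~16]{H} and \cite[Section~3]{GKO}. We include a proof in terms of brackets.

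\begin{proposition}\label{prop:twist}
The class $\nang_u$ is a pre-$n$-angulation of $(\C,\Sigma)$.
\end{proposition}

\begin{proof}
\textbf{(N1)} The closure properties follow from the naturality of $\tau$ and $u$, and $M(TQ)=0$. Given $f_1$, extend it to $X\in\nang$. Every stable automorphism of a finite-dimensional module is represented by an automorphism, so let $w$ be an automorphism of $M(X)$ representing $u_{M(X)}$. Replacing $f_n$ by $wf_n$ gives a Yoneda exact sequence $X^w$. If $\tilde w\in\End(\Sigma X_1)$ extends $w$, then $(1,\dots,1,\tilde w)\colon X\to X^w$ is a ladder. Hence $X^w\in\nang_u$.

\textbf{(N2)} Yoneda exactness is invariant under rotation. Let $X$ be Yoneda exact, and let $\alpha\colon X'\to X$ define $\psi\in\toda X$. Since $\psi$ preserves $\ker\Sigma f_1$, there is $\psi'\in\End(\Sigma X_2)$ with $\psi'\Sigma f_1=(\Sigma f_1)\psi$. Then $\alpha'=(1,\alpha_3,\dots,\alpha_n,\psi,\psi')$ is a ladder $X'[1]\to X[1]$ with $K(\alpha')=1$. By Proposition~\ref{prop:tau}, we have $\tau_{X[1]}\approx M(\alpha')$. Now $(\tau_X,\psi,M(\alpha'))$ is an endomorphism of the exact sequence
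\[
0\to M(X)\to\Sigma X_1\to M(X[1])\to0.
\]
As $u$ commutes with $\Omega$, the first component represents $u$ if and only if the last does.

\textbf{(N3)} Let $X,Y\in\nang_u$, and extend the given square to a ladder $\varphi$. Proposition~\ref{prop:tau} and the naturality of $u$ give $M(\varphi)\approx\Sigma K(\varphi)$. So $\Sigma K(\varphi)-M(\varphi)=g_nh$ for some $h\colon M(X)\to Y_n$. Then $(\varphi_1,\dots,\varphi_{n-1},\varphi_n+hf_n)$ is a morphism $X\to Y$.
\end{proof}

We need two facts about mapping cones.

\begin{lemma}\label{lem:cone}
Let $\varphi\colon X\to Y$ be a morphism of Yoneda exact $n$-$\Sigma$-sequences. Then $C(\varphi)$ is Yoneda exact, and $M(C(\varphi))$ is the pushout of
\[
\Sigma X_1\hookleftarrow\Sigma K(X)\xrightarrow{\Sigma K(\varphi)}\Sigma K(Y).
\]
In particular, its isomorphism class depends only on the square $(\varphi_1,\varphi_2)\colon f_1\to g_1$. If $\Sigma K(\varphi)$ is injective with cokernel $E$, then $M(C(\varphi))\cong\Sigma X_1\oplus E$.
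\end{lemma}

\begin{proof}
The cone of a chain map between exact complexes is exact. Hence $M(C(\varphi))$ is the cokernel of
$\smat{-f_n&0\\ \varphi_n&g_{n-1}}\colon X_n\oplus Y_{n-1}\to\Sigma X_1\oplus Y_n$.
Since $Y_n/\im g_{n-1}\cong\Sigma K(Y)$ and $g_n\varphi_n=(\Sigma\varphi_1)f_n$, this is the stated pushout. In the last case it is an extension of $E$ by the injective module $\Sigma X_1$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\varphi,\varphi'\colon X\to Y$ be morphisms of Yoneda exact $n$-$\Sigma$-sequences with the same first two components. If $\sHom(M(X),\Omega M(Y))=0$, then $C(\varphi)\cong C(\varphi')$.
\end{lemma}

\begin{proof}
Put $d=\varphi-\varphi'$ and $h_1=0$. By exactness and injectivity, we find inductively maps $h_i\colon X_{i+1}\to Y_i$ with
\begin{equation}\label{eq:homotopy}
d_i=h_if_i+g_{i-1}h_{i-1}
\end{equation}
for $2\leq i\leq n-1$. The map $e=d_n-g_{n-1}h_{n-1}$ satisfies $ef_{n-1}=0$ and $g_ne=(\Sigma d_1)f_n=0$. It therefore induces a map from $M(X)$ to $\ker g_n=\im g_{n-1}$, which is a syzygy of $M(Y)$. This map is stably zero, so $e=g_{n-1}sf_n$ for some $s\colon M(X)\to Y_{n-1}$. Replace $h_{n-1}$ by $h_{n-1}+sf_n$ and put $h_n=0$. Now \eqref{eq:homotopy} holds for $2\leq i\leq n$, and the automorphisms $\smat{1&0\\h_i&1}$ of $X_{i+1}\oplus Y_i$ form an isomorphism $C(\varphi)\to C(\varphi')$.
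\end{proof}

Call a commutative square $f_1\to g_1$ \textbf{obstructed} for a pre-$n$-angulation if, whichever $n$-angles $X$ and $Y$ extend $f_1$ and $g_1$, no extension of the square to a morphism $X\to Y$ has an $n$-angle as its cone. The existence of such a square rules out (N4).

\begin{proposition}\label{prop:criterion}
Suppose that $\nang$ is an $n$-angulation. Let $u$ be a central unit and let $0\to A\to B\to E\to0$ be an exact sequence of modules with
\[
\sHom(A,\Omega B)=0,\qquad u_A=1,\qquad u_B=1,\qquad u_E\neq1.
\]
Then there is a square which is obstructed for $\nang_u$.
\end{proposition}

\begin{proof}
Using injective copresentations, choose a square $f_1\to g_1$ in $\C$ which induces $\Sigma^{-1}A\to\Sigma^{-1}B$ on kernels. Let $\varphi\colon X\to Y$ extend it, with $X,Y\in\nang_u$. Then $M(X)\cong A$ and $M(Y)\cong B$, so $\tau_X\approx1$ and $\tau_Y\approx1$. By Proposition~\ref{prop:tau}, both $X$ and $Y$ lie in $\nang$. Axiom (N4) for $\nang$ and Lemma~\ref{lem:unique} give $C(\varphi)\in\nang$, so $\tau_{C(\varphi)}\approx1$. But $u_{M(C(\varphi))}\neq1$ by Lemma~\ref{lem:cone}. Hence $C(\varphi)\notin\nang_u$.
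\end{proof}

\begin{remark}
For $n=3$, more general criteria of this kind are in \cite[Section~4]{CILLSZ} and \cite[Theorem~B]{HL}. A necessary and sufficient condition for (N4), valid for all $n$, is given in \cite{DM}. We only need the elementary statement above.
\end{remark}

\section{Higher preprojective algebras}\label{sec:example}

In this section we produce the data required by Proposition~\ref{prop:criterion}.

\subsection*{The algebra}
Put $r=n-1$, and let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\Z^r$, with coordinates indexed modulo $r$. Grade $R=k[x_1,\dots,x_r]$ by $\deg x_i=\varepsilon_{i-1}-\varepsilon_i$. A monomial $x^c$ then carries degree $a$ to the degree $b$ determined by
\begin{equation}\label{eq:degree}
b_i-c_{i+1}=a_i-c_i\qquad\text{for all }i.
\end{equation}
The monomials of degree zero are the powers of $t=x_1\cdots x_r$. Let
\[
\Delta=\{a\in\Z_{>0}^r\mid a_1+\dots+a_r=2n\}.
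\]
The finite-dimensional graded $R$-modules concentrated in degrees in $\Delta$ are the modules over an algebra $\Lambda$. Its quiver is connected, with vertex set $\Delta$ and arrows $x_i\colon a\to a+\deg x_i$. Its relations are $x_ix_j=x_jx_i$, where a path leaving $\Delta$ is read as zero. This is a higher preprojective algebra of type $A_{n+2}$ in the sense of Iyama and Oppermann \cite[Section~5]{IO}. The following properties are known, and we prove them to fix notation. We write $S(a)$ for the simple module at $a$, and $\nu a=(a_2,\dots,a_r,a_1)$.

\begin{lemma}\label{lem:algebra}
Let $a\in\Delta$.
\begin{enumerate}
\item The projective cover of $S(a)$ is $P(a)=R/(x_1^{a_1},\dots,x_r^{a_r})$, with generator in degree $a$. In particular, no simple module is projective.
\item $P(a)$ is the injective hull of $S(\nu a)$. In particular, $\Lambda$ is self-injective.
\item $\Omega^nS(a)\cong S(\nu a)$.
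\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} By \eqref{eq:degree}, the module $P(a)$ is concentrated in $\Delta$, while $x_i^{a_i}$ carries $a$ out of $\Delta$. So $\Hom(P(a),M)=M_a$ for every $\Lambda$-module $M$.

\textbf{(2)} The socle of $P(a)$ is spanned by $\prod_ix_i^{a_i-1}$, which lies in degree $\nu a$. Fix $b\in\Delta$. By \eqref{eq:degree}, the nonzero monomials $x^c$ of degree $b$ in all the modules $P(a')$ together correspond bijectively to the vectors $c$ with
\begin{equation}\label{eq:box}
0\leq c_i<b_{i-1}\qquad\text{for all }i.
\end{equation}
So the injective hull of $S(b)$ has dimension $\prod_ib_i$. For $b=\nu a$ this equals $\dim P(a)$.

\textbf{(3)} Put $P(b)=0$ for $b\notin\Delta$. The Koszul complex on $x_1,\dots,x_r$ induces a complex with terms
\[
K_j=\bigoplus_{|J|=j}P\Bigl(a+\sum_{i\in J}\deg x_i\Bigr),\qquad J\subseteq\{1,\dots,r\}.
\]
Give a monomial $x^{c'}$ in the summand $J$ the weight $c'+\sum_{i\in J}\varepsilon_i$. The differential preserves weights. Fix a weight $c$ and put $b=a+\deg x^c$. If $b\notin\Delta$, the part of weight $c$ is zero. Otherwise \eqref{eq:box} shows that it is a tensor product of $r$ complexes. The $i$th factor is $k$ in degree $0$ if $c_i=0$, is $k\xrightarrow{1}k$ if $0<c_i<b_{i-1}$, is $k$ in degree $1$ if $c_i=b_{i-1}$, and is zero otherwise.

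So there is homology only if $c_i\in\{0,b_{i-1}\}$ for all $i$. By \eqref{eq:degree}, the equality $c_i=b_{i-1}$ is equivalent to $c_{i-1}=a_{i-1}$, and then $c_{i-1}\neq0$. Hence there is homology exactly for $c=0$ and $c=a$. We obtain an exact sequence
\[
0\to S(\nu a)\to K_r\to\cdots\to K_0\to S(a)\to0
\]
with $r+1=n$ projective terms.
\end{proof}

By Theorem~\ref{thm:Lin}, the category $\proj\Lambda$ has an $n$-angulation $\nang$, with a suspension $\Sigma$ as in Section~\ref{sec:stable}.

\subsection*{A central unit}
For $j\in\Z/r$, let $v_j=(2,\dots,2)+2\varepsilon_j\in\Delta$, and let
\[
A_j=P(v_j)/x_j^2P(v_j)=R/(x_1^2,\dots,x_r^2),
\]
with generator in degree $v_j$. Then $\End(A_j)=k[t]/(t^2)$, and there are exact sequences
\begin{equation}\label{eq:periodic}
0\to A_{j-1}\xrightarrow{x_j^2}P(v_j)\to A_j\to0.
\end{equation}

\begin{lemma}\label{lem:vanishing}
If $M$ has no direct summand isomorphic to $A_j$, then $tf\approx0$ and $tg\approx0$ for all $f\colon A_j\to M$ and $g\colon M\to A_j$.
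\end{lemma}

\begin{proof}
Let $Z\subseteq M_{v_j}$ be the kernel of $x_j^2$, and let $D=x_{j+1}^2M_{v_{j+1}}$. Then $\Hom(A_j,M)=Z$, and the maps that extend over $A_j\subseteq P(v_{j+1})$ form the subspace $D$. So $\sHom(A_j,M)=Z/D$.

By Lemma~\ref{lem:algebra}(2), taking the coefficient of the socle monomial identifies $\Hom(M,P(v_{j+1}))$ with the dual space $(M_{v_j})^*$. A map $g$ lands in $A_j$ if and only if the submodule $x_{j+1}^2g(M)$ is zero, that is, does not contain the socle. This says that the corresponding functional vanishes on $D$. So $\Hom(M,A_j)=(M_{v_j}/D)^*$. In the same way $\Hom(M,P(v_j))=(M_{v_{j-1}})^*$, and composition with $P(v_j)\to A_j$ sends a functional $\mu$ to $\mu\circ x_j^2$. Hence $\sHom(M,A_j)=(Z/D)^*$.

It follows that the coefficient of $t$ in $gf$ defines a perfect pairing between $\sHom(M,A_j)$ and $\sHom(A_j,M)$. By assumption no composite $gf$ is invertible, so $tgf=0$ for all $f$ and $g$. Thus $tf$ and $tg$ pair to zero with everything.
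\end{proof}

For an indecomposable module $M$, put
\[
\zeta_M=\begin{cases}0&\text{if }M\cong A_j\text{ for some }j,\\ t&\text{otherwise.}\end{cases}
\]
Multiplication by $t$ commutes with all module maps. Together with Lemma~\ref{lem:vanishing}, this shows that $\zeta$ commutes with all stable maps between indecomposables. It therefore extends to a natural endomorphism of the identity functor of $\smod\Lambda$. This way of modifying a central element on a single orbit goes back at least to Linckelmann \cite{L}. By \eqref{eq:periodic}, the $A_j$ form an orbit of $\Omega$, so $\zeta$ commutes with $\Omega$. Since $t$ acts nilpotently, $u=1+\zeta$ is a central unit.

\subsection*{An exact sequence}
Put $A=A_r$. For $0\leq i\leq r$, define
\[
(y_0,y_1,\dots,y_r)=(1,x_1,\dots,x_r),\qquad(s_0,s_1,\dots,s_{r-1},s_r)=(1,2,\dots,2,3),
\]
and
\[
a^i=v_r-\deg y_i,\qquad B_i=P(a^i)/x_r^{s_i}P(a^i).
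\]
The index $i$ of $y_i,s_i,a^i$ and $B_i$ is read modulo $n=r+1$. Explicitly,
\begin{align*}
B_0&=R/(x_1^2,\dots,x_{r-1}^2,x_r),\qquad B_1=R/(x_1^3,x_2^2,\dots,x_r^2),\\
B_i&=R/(x_{i-1},\,x_i^3,\,x_l^2\mid l\neq i-1,i)\qquad\text{for }2\leq i\leq r.
\end{align*}
The last coordinate of $a^i$ is $3$ for $i=1$, is $5$ for $i=r$, and is $4$ otherwise. In all cases,
\begin{equation}\label{eq:last}
(a^i)_r=s_{i-1}+s_i.
\end{equation}
Define $\iota_i\colon A\to B_i$ by $1\mapsto y_i$, and $\rho_i\colon B_i\to A$ by $1\mapsto t/y_i$. These are well-defined maps of degree zero with $\rho_i\iota_i=t$. Put $B=B_0\oplus\dots\oplus B_r$. Since $\iota_1$ is injective, the maps $\iota_i$ give an exact sequence
\[
0\to A\xrightarrow{\iota}B\xrightarrow{p}E\to0.
\]

\begin{lemma}\label{lem:computation}
The following statements hold.
\begin{enumerate}
\item $\sHom(A,\Omega B)=0$.
\item Multiplication by $t$ on $B$ is stably zero.
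\item $\Hom(B_i,A)$ is spanned by $\rho_i$, and $\iota_{i+1}\rho_i\not\approx0$.
\item Multiplication by $t$ on $E$ is not stably zero.
\item No $A_j$ is a direct summand of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} Since $A=\Omega A_1$, it suffices to show $\Hom(A_1,B_i)=0$. Let $x^c$ be a nonzero monomial of $B_i$ in degree $v_1$. As $c_r<s_i$, equations \eqref{eq:degree} and \eqref{eq:last} give
\[
2=(v_1)_r=(a^i)_r-c_r+c_1\geq s_{i-1}+1+c_1.
\]
Hence $i=1$ and $c_1=0$. But $x_1^2$ acts injectively on the span of the monomials of $B_1$ with $c_1=0$, and it annihilates $A_1$.

\textbf{(2)} For $i\neq1$, one of the variables annihilates $B_i$, so $t$ does. The kernel $x_r^2P(a^1)$ of $P(a^1)\to B_1$ is annihilated by $x_r$, hence by $t$. So $t\colon B_1\to B_1$ factors through $P(a^1)$.

\textbf{(3)} For $i\neq0$, the part of $A$ in degree $a^i$ is spanned by $t/x_i$. For $i=0$ it is spanned by $1$ and $t$, and only the multiples of $t$ are annihilated by $x_r$. This proves the first claim.

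The map $\iota_{i+1}\rho_i$ sends $1$ to $w=y_{i+1}t/y_i$. This is the socle monomial of $B_{i+1}$, so its $x_r$-exponent is $s_{i+1}-1$. If the map were stably zero, it would lift to $P(a^{i+1})$. The image of $1$ under the lift would involve the monomial $w$ and be annihilated by $x_r^{s_i}$. Since $P(a^{i+1})$ is a quotient of $R$ by a monomial ideal, this forces $x_r^{s_i}w=0$ in $P(a^{i+1})$. That contradicts \eqref{eq:last}.

\textbf{(4)} Suppose $t_E\approx0$. Then $t_E=ps$ for some $s\colon E\to B$ with $s\approx0$. Since $p(t_B-sp)=0$, we have $t_B-sp=\iota\rho$ for some $\rho\colon B\to A$. By (3), the components of $\rho$ are $\lambda_i\rho_i$ with $\lambda_i\in k$. From $\iota\rho\iota=t\iota$ we get $\rho\iota=t_A$, so $\sum_i\lambda_i=1$. On the other hand, $\iota\rho\approx0$ by (2). Hence $\lambda_i\iota_{i+1}\rho_i\approx0$, and (3) gives $\lambda_i=0$ for all $i$. This is a contradiction.

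\textbf{(5)} The relation $p\iota(1)=0$ makes the generator of $B_0$ redundant in $E$. So $E$ is generated in the degrees $a^1,\dots,a^r$, each of which has an odd coordinate. The top of $A_j$ lies in degree $v_j$, which has none.
\end{proof}

\begin{theorem}\label{thm:finite}
For every $n\geq3$ and every field $k$, the category $(\proj\Lambda,\Sigma,\nang_u)$ is pre-$n$-angulated and contains an obstructed square. In particular, \textup{(N4)} does not follow from \textup{(N1)--(N3)}.
\end{theorem}

\begin{proof}
We have $u_A=1$ by definition. Lemma~\ref{lem:computation} gives $\sHom(A,\Omega B)=0$, $u_B=1$ and $u_E=1+t_E\neq1$. Now apply Propositions~\ref{prop:twist} and~\ref{prop:criterion}.
\end{proof}

\begin{example}
For $n=3$, the algebra $\Lambda$ is the preprojective algebra of type $A_5$, for which the failure of the octahedral axiom is known; see \cite[Theorem~D]{HL}. For $n=4$, it has $21$ simple modules, and $A$, $B$ and $E$ have dimensions $8$, $28$ and $20$.
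\end{example}

\section{A generic pre-\texorpdfstring{$n$}{n}-angulated category}\label{sec:generic}

We now construct two pre-$n$-angulated categories. The first is small and serves to classify $n$-angles. The second is our main example. Both use the following observation.

\begin{lemma}\label{lem:generate}
Let $\mathscr B$ be a class of $n$-$\Sigma$-sequences which contains the trivial sequences and satisfies \textup{(N2)} and \textup{(N3)}. Suppose that every morphism is isomorphic to the first morphism of a finite direct sum of members of $\mathscr B$. Then the sequences isomorphic to direct summands of such sums form a pre-$n$-angulation.
\end{lemma}

\begin{proof}
Axioms (N1) and (N2) are immediate. A square between direct sums is a matrix of squares, and we extend each entry. A square between summands gives a square between the ambient sums. We extend that square, and compose with the inclusion and the projection.
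\end{proof}

\subsection*{The universal $n$-angle}
Let $\Oo$ be the $k$-linear category of finite formal sums of objects $o_i$, for $i\in\Z$, generated by morphisms $d_i\colon o_i\to o_{i+1}$ with $d_{i+1}d_i=0$. It is a Krull--Schmidt category. Put $\Sigma o_i=o_{i+n}$ and $\Sigma d_i=d_{i+n}$, and let $O$ be the $n$-$\Sigma$-sequence $(d_1,\dots,d_n)$.

\begin{lemma}\label{lem:O}
The rotations of $O$ and of the trivial sequences satisfy the hypotheses of Lemma~\ref{lem:generate}. Thus $\Oo$ is pre-$n$-angulated.
\end{lemma}

\begin{proof}
After splitting off isomorphisms, a morphism of $\Oo$ is a direct sum of maps $o_i^{\oplus l}\to o_{i+1}^{\oplus m}$, each a scalar matrix times $d_i$. So every morphism is isomorphic to a sum of maps $1_{o_i}$, $d_i$, $o_i\to0$ and $0\to o_i$. Up to sign, these are first morphisms of the given sequences.

It remains to check (N3). The given sequences yield long exact sequences under both $\Oo(o_i,-)$ and $\Oo(-,o_i)$. This implies (N3) when the source or the target is a rotated trivial sequence. Consider a square from $O[i]$ to $O[j]$. If $j=i$, both components are the same scalar, and we extend by that scalar. Otherwise both components lie in the radical of $\Oo$, whose square is zero, and we extend by zero.
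\end{proof}

Let $H$ be an $n$-angle in $\proj\Lambda$, for any pre-$n$-angulation with suspension $\Sigma$. Sending $O$ to $H$ defines a $k$-linear functor $\widehat H\colon\Oo\to\proj\Lambda$ which commutes with $\Sigma$ and preserves $n$-angles. Every endomorphism of $H$ gives a natural endomorphism of $\widehat H$ commuting with $\Sigma$.

\subsection*{Attaching cells}
The following construction is a form of the small object argument \cite{Q}, in which we keep track of finite subsets.

We first fix what is meant by generators and relations. Given a set of object symbols, a \textbf{formal object} is a finite list, written as a direct sum, of expressions $\Sigma^jp$ with $j\in\Z$ and $p$ an object symbol. A morphism symbol between formal objects stands for a matrix of independent arrows. Take the $k$-linear path category of these arrows and their formal suspensions $\Sigma^j$, factor out the entries of the relations and their suspensions, and pass to matrices. The result is a $k$-linear additive category with an automorphism $\Sigma$, whose objects are the formal objects.

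Fix an uncountable cardinal $\kappa\geq|k|$. We define sets $\emptyset=\mathbb I_0\subseteq\mathbb I_1\subseteq\cdots$ of \textbf{cells}. Each cell consists of finitely many new symbols and relations, and has a finite set of earlier cells as its \textbf{base}. A set $S$ of cells is \textbf{closed} if it contains the base of each of its members. Its symbols and relations then present a category $\F_S$. We obtain $\mathbb I_{m+1}$ from $\mathbb I_m$ by adding, for each finite closed $T\subseteq\mathbb I_m$, the following cells with base $T$.
\begin{enumerate}[label=(C\arabic*)]
\item $\kappa$ \textbf{square cells}, each consisting of four new objects and a new commutative square on them.
\item For each pair of objects $P,Q$ of $\F_T$, $\kappa$ \textbf{morphism cells}, each consisting of a new morphism $P\to Q$.
\item For each idempotent of $\F_T$, a cell consisting of a new object and two new morphisms that split it.
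\item For each morphism $f_1$ of $\F_T$, an \textbf{angle cell}, consisting of new objects $X_3,\dots,X_n$ and new morphisms $f_2,\dots,f_n$ that extend $f_1$ to an $n$-$\Sigma$-sequence with $f_{i+1}f_i=0$ for $1\leq i\leq n$.
\item For each pair of basic sequences in $\F_T$ and each commutative square between their first morphisms, a cell consisting of new morphisms $\varphi_3,\dots,\varphi_n$ that extend the square to a morphism of sequences.
\end{enumerate}
Here a sequence in $\F_T$ is \textbf{basic} if it is an iterated left or right rotation of a trivial sequence or of the sequence of an angle cell in $T$.

Let $\mathbb I=\bigcup_m\mathbb I_m$ and $\F=\F_{\mathbb I}$. Unions and intersections of closed sets are closed, and $\F$ is the filtered colimit of the categories $\F_S$ with $S$ finite and closed. So any finite diagram in $\F$, together with finitely many equations that it satisfies, comes from such an $\F_S$. We then say that it is \textbf{defined over} $S$, and we tacitly choose a preimage in $\F_S$.

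\begin{proposition}\label{prop:F}
The category $\F$ is idempotent complete, and its basic sequences generate a pre-$n$-angulation $\nang_\F$ as in Lemma~\ref{lem:generate}.
\end{proposition}

\begin{proof}
Every idempotent, every morphism and every square between basic sequences is defined over some finite closed set. Now use (C3), (C4) and (C5).
\end{proof}

\subsection*{Realizations}
Let $\D$ be either $\Oo$, or $\proj\Lambda$ with a pre-$n$-angulation for $\Sigma$. In both cases $\Sigma$ preserves the standard direct sums, and we suppress their associativity isomorphisms. A \textbf{realization} of a closed set $S$ in $\D$ assigns objects and morphisms of $\D$ to the symbols of $S$, so that the relations hold and the angle cells become $n$-angles. It defines a $k$-linear functor $\F_S\to\D$ commuting with $\Sigma$. A realization of $\mathbb I$ sends members of $\nang_\F$ to $n$-angles. We call it \textbf{surjective} if the functor $\F\to\D$ is full and essentially surjective.

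\begin{lemma}\label{lem:realize}
Realizations have the following properties.
\begin{enumerate}
\item Realizations of $S$ and $S'$ that agree on $S\cap S'$ combine to one of $S\cup S'$.
\item A realization of $S$ extends to any larger closed set. The values on new square cells, and on new morphism cells with base in $S$, can be prescribed.
\item A realization of a finite closed set extends to a surjective realization.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \textbf{(1)} holds because the conditions imposed by a cell involve only that cell and its base. For \textbf{(2)}, extend over the cells in $\mathbb I_1,\mathbb I_2,\dots$ in turn. Cells of types (C3), (C4) and (C5) can be realized because $\D$ is idempotent complete and pre-$n$-angulated. On the other cells we have a free choice.

For \textbf{(3)}, we use this freedom. Send the unused square cells in $\mathbb I_1$ to squares that involve every isomorphism class of objects. For each pair of objects $P,Q$ of $\F$, select one of the families of $\kappa$ morphism cells $P\to Q$ in (C2). When this family is reached, the values of $P$ and $Q$ are known, and only finitely many of its members have been assigned values. Map the others onto the corresponding morphism set of $\D$, which has cardinality at most $\kappa$.
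\end{proof}

\section{The generic category has no \texorpdfstring{$n$}{n}-angulation}\label{sec:rigid}

In this section, $\C=\proj\Lambda$ carries the pre-$n$-angulation $\nang_u$ of Theorem~\ref{thm:finite}. All $n$-angles, Toda brackets and maps $\tau$ in $\C$ now refer to $\nang_u$. Realizations take values in $\C$ unless we say otherwise.

Let $\Sigma'$ be any additive autoequivalence of $\F$, not necessarily $k$-linear, and let $\nang'$ be a pre-$n$-angulation of $(\F,\Sigma')$. For a realization $G\colon\F\to\C$ we write $G'=G\Sigma'$. We first show that $G$ is automatically compatible with $\Sigma'$ and $\nang'$ in several ways.

\begin{lemma}\label{lem:exact}
Let $G\colon\F\to\C$ be a realization and let $V\in\nang'$ have morphisms $v_1,\dots,v_n$. Then $GV$ is an exact chain, and $M(GV)=\ker G'(v_1)$.
\end{lemma}

\begin{proof}
Put $v_{n+1}=\Sigma'v_1$ and let $2\leq i\leq n+1$. Choose a member of $\nang_\F$ with second morphism $v_i$, and let $w$ be its first morphism. Then $\ker G(v_i)=\im G(w)$. Since $V$ is Yoneda exact, $w$ factors through $v_{i-1}$, and $v_iv_{i-1}=0$. So $\ker G(v_i)=\im G(v_{i-1})$.
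\end{proof}

\begin{lemma}\label{lem:kernel}
Let $G$ be a surjective realization, and let $\I$ be the ideal of morphisms $a$ with $G(a)=0$.
\begin{enumerate}
\item For each $a\in\I$ there is $e\in\I$ with $a=ae$.
\item $G'(a)=0$ for all $a\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} Choose a member of $\nang_\F$ with second morphism $a$, and let $w$ be its first morphism. Then $G(w)$ is an epimorphism onto a projective module. As $G$ is full, there is $s$ with $G(ws)=1$. Take $e=1-ws$.

\textbf{(2)} By (1), we have $\I=\I^m$ for all $m$. The radical of $\C$ is nilpotent, so it suffices to show that it contains $G'(\I)$. Suppose it does not. Then the identity of an indecomposable object factors through $G'(a)$ for some $a\in\I$. The functor $G'$ is full and essentially surjective. Hence there are an object $P$ with $G'P$ indecomposable and an endomorphism $e\in\I$ of $P$ with $G'(e)=1$. For the same reason there is $y\colon P\to Q$ with $\ker G'(y)=\soc G'P$.

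Extend $ye$ and $y$ to $U,V\in\nang'$, and extend the square $(e,1)$ to a morphism $\varphi\colon U\to V$. Then $K(G\varphi)=0$. By Lemma~\ref{lem:exact}, the map $M(G\varphi)$ is the identity of $\soc G'P$. So this simple module is projective by Lemma~\ref{lem:comparison}, contrary to Lemma~\ref{lem:algebra}.
\end{proof}

For a surjective realization $G$, we therefore have well-defined maps
\[
\Phi_G\colon\C(GP,GQ)\longrightarrow\C(G'P,G'Q),\qquad G(a)\longmapsto G'(a).
\]
They are additive and surjective, and they preserve identities and composition. The next lemma is where we need uncountably many cells.

\begin{lemma}\label{lem:support}
For each object $P$ of $\F$ there is a finite closed set $S$, over which $P$ and $\Sigma'P$ are defined, with the following property. If two surjective realizations $G$ and $\widetilde G$ agree on $S$, then $\Phi_G=\Phi_{\widetilde G}$ on $\End(GP)$.
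\end{lemma}

\begin{proof}
Let $P$ and $\Sigma'P$ be defined over a finite closed set $T$. There are uncountably many morphism cells $a\colon P\to P$ with base $T$. For each of them, choose a finite closed set $S_a\supseteq T\cup\{a\}$ over which $\Sigma'a$ is defined. The $\Delta$-system lemma \cite[Chapter~II, \S1]{K} says that an uncountable family of finite sets has an uncountable subfamily whose pairwise intersections all coincide. We pass to such a subfamily, and let $S$ be the common intersection. It is closed and contains $T$.

Let $G$ and $\widetilde G$ agree on $S$, and let $c\in\End(GP)$. Choose $x,\tilde x\in\End(P)$ with $G(x)=c=\widetilde G(\tilde x)$. Let $x$, $\tilde x$, $\Sigma'x$ and $\Sigma'\tilde x$ be defined over a finite closed set $S'\supseteq S$. The sets $S_a\setminus S$ are pairwise disjoint, so we can choose $a\notin S$ with $S_a\cap S'=S$.

By Lemma~\ref{lem:realize}, the restriction $G|_S$ extends to a realization $G_1$ of $S_a$ with $G_1(a)=c$. By the same lemma, there is a surjective realization $G_2$ which extends both $G_1$ and $G|_{S'}$. We have $G_2(a-x)=0$, so Lemma~\ref{lem:kernel} gives
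\[
G_1(\Sigma'a)=G_2(\Sigma'a)=G_2(\Sigma'x)=G(\Sigma'x)=\Phi_G(c).
\]
The same argument with $\widetilde G$ and $\tilde x$, and with the same $G_1$, gives $G_1(\Sigma'a)=\Phi_{\widetilde G}(c)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $k$ be a field. The small, idempotent complete, $k$-linear category $\F$ is pre-$n$-angulated, but there is no additive autoequivalence $\Sigma'$ for which $(\F,\Sigma')$ has an $n$-angulation.
\end{theorem}

\begin{remark}
Over a perfect field, no category $\proj\Gamma$ with $\Gamma$ a finite-dimensional algebra has this property. Indeed, if $\proj\Gamma$ is pre-$n$-angulated, then $\Gamma$ is self-injective \cite[Proposition~2.5]{GKO}, and the $n$-angles show that $\Omega^{-n}$ agrees with the suspension on objects of $\smod\Gamma$. So $\Omega^n$ permutes the non-projective simple modules, and Theorem~\ref{thm:Lin} applies to each non-semisimple block. The semisimple blocks carry the split $n$-angulation.
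\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:F}, we assume that $\nang'$ satisfies (N4) and derive a contradiction.

\textbf{Outline of argument.} We evaluate the Toda bracket of $\nang_\F$ on one member of $\nang'$. For a suitable realization $G$, an element of this bracket extends to a natural isomorphism $\theta\colon\Sigma G\to G\Sigma'$. The bracket criterion then shows that $G$ and $\theta$ send enough members of $\nang'$ to $n$-angles of $\C$ to complete the obstructed square.

\textbf{Setup.} Let $q\colon f_1\to g_1$ be an obstructed square in $\C$. By Lemma~\ref{lem:cone}, there is a module $L$ such that $\add L$ contains $\ker f_1$, $\ker g_1$, all simple modules, and $K(C(\varphi))$ for every morphism $\varphi$ of Yoneda exact sequences extending $q$. Choose an $n$-angle $W$ in $\C$ with $K(W)\cong L$, and put
\[
H=(W\oplus T\Lambda)^{\oplus3}.
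\]

Let $g\colon P\to P_2$ be an edge of a square cell with empty base, and extend $g$ to $Z\in\nang'$. Regard $Z$ as a chain and form its bracket with respect to $\nang_\F$. Choose
\[
\psi\in\toda Z\subseteq\F(\Sigma P,\Sigma'P).
\]
Let $S$ be given by Lemma~\ref{lem:support} for $P$, enlarged so that $g$ and $\psi$ are defined over $S$. By Lemmas~\ref{lem:O} and~\ref{lem:realize}, there is a realization $\pi$ of $S$ in $\Oo$ with $\pi(g)=d_1$. Then $\widehat H\pi$ is a realization of $S$ in $\C$. Choose a square cell $\tilde q\notin S$ with empty base, and extend $\widehat H\pi$ to a surjective realization $G$ with $G(\tilde q)=q$. Write $\Phi=\Phi_G$ and $\vartheta=G(\psi)$.

By construction, $G(g)$ is the first morphism of $H$. So $GP=H_1$ and $K(GZ)\cong L^{\oplus3}$. Applying $G$ to a ladder that defines $\psi$ gives
\begin{equation}\label{eq:bracket}
\vartheta\in\toda{GZ}\subseteq\C(\Sigma GP,G'P).
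\end{equation}

\textbf{Symmetries.} Each $e\in\End(H)$ gives a natural endomorphism of $\widehat H\pi$ commuting with $\Sigma$. Write $e_Q$ for its component at an object $Q$ of $\F_S$. Then $e\mapsto e_Q$ is a ring homomorphism, and $e_P$ is the first component of $e$. We claim that
\begin{equation}\label{eq:symmetry}
\Phi(e_P)=e_{\Sigma'P}\qquad\text{for all }e\in\End(H).
\end{equation}

Suppose first that $e$ is invertible. Put $e_p=1$ for the object symbols $p$ outside $S$, and extend to all formal objects by suspensions and direct sums. Conjugating $G$ by these automorphisms gives a surjective realization $\widetilde G$. It agrees with $G$ on $S$, by naturality of $e$. Lemma~\ref{lem:support} now gives
\[
\Phi(e_Pce_P^{-1})=\Phi_{\widetilde G}(e_Pce_P^{-1})=e_{\Sigma'P}\,\Phi(c)\,e_{\Sigma'P}^{-1}
\]
for all $c\in\End(GP)$. Since $\Phi$ is surjective, $e_{\Sigma'P}^{-1}\Phi(e_P)$ is central in $\End(G'P)$. Hence \eqref{eq:symmetry} holds whenever $e$ is a commutator of automorphisms.

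The ring $\End(H)$ is a ring of $3\times3$ matrices. It is generated by the elementary matrices $1+bE_{ij}$ with $i\neq j$. Each of these is the commutator of $1+bE_{il}$ and $1+E_{lj}$, where $l$ is the third index. Both sides of \eqref{eq:symmetry} are ring homomorphisms in $e$, so the claim follows.

\textbf{A natural transformation.} For $c\in\End(GP)$, put $D(c)=\vartheta\,\Sigma c-\Phi(c)\vartheta$. Since $\psi$ is defined over $S$, naturality gives $\vartheta\,\Sigma e_P=e_{\Sigma'P}\vartheta$. By \eqref{eq:symmetry}, we get $D(e_P)=0$ for all $e\in\End(H)$.

Let $\epsilon\colon H_1\to\Lambda$ be the first component of the projection onto a summand $T\Lambda$. Every $b\colon\Lambda\to H_1$ is the first component of a morphism $T\Lambda\to H$, so $D(b\epsilon)=0$. For arbitrary $c$, it follows that
\[
0=D(cb\epsilon)=D(c)\,\Sigma(b\epsilon)+\Phi(c)D(b\epsilon)=D(c)\,\Sigma(b\epsilon).
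\]
The images of the maps $b\epsilon$ span $H_1$. Hence $D(c)=0$ for all $c$.

Let $Q$ be an object of $\F$. As $GQ\in\add GP$, there are finitely many maps $b_j\colon GP\to GQ$ and $c_j\colon GQ\to GP$ with $\sum_jb_jc_j=1$. Define
\[
\theta_Q=\sum\nolimits_j\Phi(b_j)\,\vartheta\,\Sigma c_j\colon\Sigma GQ\longrightarrow G'Q.
\]
Since $D=0$, we have $\theta_Q\,\Sigma b=\Phi(b)\vartheta$ for every $b\colon GP\to GQ$. The images of these $b$ span $GQ$. It follows that $\theta_P=\vartheta$, and that
\begin{equation}\label{eq:natural}
\theta_{Q'}\,\Sigma c=\Phi(c)\,\theta_Q\qquad\text{for all }c\colon GQ\to GQ'.
\end{equation}
In particular, $\theta$ is a natural transformation $\Sigma G\to G'$.

\textbf{Comparison with the bracket.} Let $V\in\nang'$ have first morphism $v_1$. By naturality and Lemma~\ref{lem:exact}, the map $\theta_{V_1}$ sends $\Sigma K(GV)$ into $M(GV)$. Put
\[
\delta_V=\tau_{GV}-\theta_{V_1}\colon\Sigma K(GV)\longrightarrow M(GV).
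\]
We have $\delta_Z\approx0$ by \eqref{eq:bracket}. For a morphism $\varphi\colon U\to V$ between members of $\nang'$, Proposition~\ref{prop:tau} and the naturality of $\theta$ give
\begin{equation}\label{eq:delta}
\delta_V\,\Sigma K(G\varphi)\approx M(G\varphi)\,\delta_U.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\delta_V\approx0\qquad\text{whenever }K(GV)\in\add L.
\end{equation}
Since $K(GZ)\cong L^{\oplus3}$, it suffices to show that $\delta_V\,\Sigma c\approx0$ for every module map $c\colon K(GZ)\to K(GV)$.

Extend $c$ to a square $G(g)\to G(v_1)$, and lift its components to $a_1\colon P\to V_1$ and $a_2\colon P_2\to V_2$. Then $G(v_1a_1-a_2g)=0$. By Lemma~\ref{lem:kernel}, there is $e\in\End(P)$ with $G(e)=0$, $G'(e)=0$ and
\[
v_1a_1(1-e)=a_2g(1-e).
\]
Extend $g(1-e)$ to $U\in\nang'$. The square $(1-e,1)$ extends to a morphism $U\to Z$. After applying $G$, it induces the identity on both $K$ and $M$, so $\delta_U\approx0$ by \eqref{eq:delta}. The square $(a_1(1-e),a_2)$ extends to a morphism $\varphi\colon U\to V$ with $K(G\varphi)=c$. By \eqref{eq:delta} again, $\delta_V\,\Sigma c\approx0$. This proves \eqref{eq:claim}.

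\textbf{Invertibility.} Suppose that $GQ$ is indecomposable. As $G$ is surjective, there is $V\in\nang'$ with $V_1=Q$ and $K(GV)=\soc GQ$. By \eqref{eq:claim}, the restriction of $\theta_Q$ to the socle represents the stable isomorphism $\tau_{GV}$. The socle is simple and not projective, so $\theta_Q$ is nonzero on it. Hence $\theta_Q$ is injective, and therefore a split monomorphism. The ring $\End(G'Q)$ is a nonzero quotient of the local ring $\End(GQ)$, so $G'Q$ is indecomposable. Thus $\theta_Q$ is invertible.

For general $Q$, write $GQ\cong\bigoplus_iGQ_i$ with each $GQ_i$ indecomposable. By \eqref{eq:natural}, the map $\theta_Q$ is isomorphic to $\bigoplus_i\theta_{Q_i}$. So $\theta$ is a natural isomorphism.

\textbf{Completing the obstructed square.} For $V\in\nang'$, let $\overline V$ be the $n$-$\Sigma$-sequence
\[
GV_1\xrightarrow{G(v_1)}GV_2\longrightarrow\cdots\longrightarrow GV_n\xrightarrow{\theta_{V_1}^{-1}G(v_n)}\Sigma GV_1.
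\]
It is Yoneda exact by Lemma~\ref{lem:exact}. The ladder $(1,\dots,1,\theta_{V_1}^{-1})\colon GV\to\overline V$ shows that $\tau_{\overline V}\approx\theta_{V_1}^{-1}\tau_{GV}$. By \eqref{eq:claim} and Proposition~\ref{prop:tau}(3), the sequence $\overline V$ is an $n$-angle of $\C$ whenever $K(\overline V)\in\add L$.

By (N1) and (N4) for $\nang'$, the square $\tilde q$ extends to a morphism $\varphi\colon U\to V$ with $U$, $V$ and $C(\varphi)$ in $\nang'$. As $\theta$ is natural, the maps $G(\varphi_1),\dots,G(\varphi_n)$ form a morphism $\overline\varphi\colon\overline U\to\overline V$, which extends $q$. For the same reason, there is an isomorphism $C(\overline\varphi)\cong\overline{C(\varphi)}$, given by $\theta_{U_1}\oplus1$ in position $n$ and by identities in positions $1,\dots,n-1$. By the choice of $L$, the sequences $\overline U$, $\overline V$ and $C(\overline\varphi)$ are therefore $n$-angles of $\C$. This is impossible, because $q$ is obstructed.
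\end{proof}

\begin{corollary}\label{cor:tri}
Over every field, there is an idempotent complete pretriangulated category whose underlying additive category is not equivalent to that of any triangulated category.
\end{corollary}

\begin{proof}
Take $n=3$ in Theorem~\ref{thm:main}. A triangulated structure can be transported along an additive equivalence, and it satisfies (N4) by \cite[Theorem~1.8]{N}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C. Amiot, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull. Soc. Math. France \textbf{135} (2007), 435--474.

\bibitem{BT} P. A. Bergh and M. Thaule, \emph{The axioms for $n$-angulated categories}, Algebr. Geom. Topol. \textbf{13} (2013), 2405--2428.

\bibitem{CILLSZ} X.-W. Chen, S. O. Ivanov, J. Liu, X.-S. Lu, V. Sosnilo and C. Zhang, \emph{Pretriangulated categories failing \textup{(TR4)}}, arXiv:2608.09777.

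\bibitem{DM} J. D\'iaz Cabrera and F. Muro, \emph{A cohomology operation encoding the octahedral axiom}, arXiv:2610.35232.

\bibitem{FMT} M. Frankland, S. H. Martensen and M. Thaule, \emph{Toda brackets in $n$-angulated categories}, arXiv:2312.13209.

\bibitem{GKO} C. Geiss, B. Keller and S. Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. \textbf{675} (2013), 101--120.

\bibitem{GSS} E. L. Green, N. Snashall and \O. Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3387--3393.

\bibitem{Han} N. Hanihara, \emph{Auslander correspondence for triangulated categories}, Algebra Number Theory \textbf{14} (2020), 2037--2058; arXiv:1805.07585.

\bibitem{HHZ} J. He, J. He and P. Zhou, \emph{A pre-$(n+2)$-angulated category which is not $(n+2)$-angulated}, arXiv:2608.29221.

\bibitem{HL} P. He and B. Le, \emph{From pre-triangulation to triangulation: obstructions and exact lifting}, arXiv:2609.08684.

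\bibitem{H} A. Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. \textbf{74} (1968), 28--63.

\bibitem{IO} O. Iyama and S. Oppermann, \emph{$n$-representation-finite algebras and $n$-APR tilting}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6575--6614.

\bibitem{K} K. Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.

\bibitem{Lin} Z. Lin, \emph{A general construction of $n$-angulated categories using periodic injective resolutions}, J. Pure Appl. Algebra \textbf{223} (2019), 3129--3149; arXiv:1702.00876.

\bibitem{L} M. Linckelmann, \emph{On graded centres and block cohomology}, Proc. Edinb. Math. Soc. \textbf{52} (2009), 489--514.

\bibitem{N} A. Neeman, \emph{Some new axioms for triangulated categories}, J. Algebra \textbf{139} (1991), 221--255.

\bibitem{Q} D. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.

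\end{thebibliography}

\end{document}
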